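\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\riem}{\Sigma}
\newcommand{\Per}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An embedding of the Torelli space of bordered surfaces of any genus by period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemann surface of genus $g\geq 0$ with $n\geq 1$ quasisymmetrically parametrized borders carries an operator which combines the classical period matrix with a generalized Grunsky operator. We prove that the resulting period map on Teichm\"uller space is holomorphic, that its fibres are the orbits of the Torelli group, and that it embeds the quotient as a closed complex submanifold of an explicit open subset of the infinite Siegel disk. We also characterize the image. In genus zero the Grunsky operator alone embeds the rigged moduli space, and the image is cut out by two explicit equations.
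\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
The period matrix of a marked compact Riemann surface lies in the Siegel upper half-space and varies holomorphically with the surface. The classical theory goes on to ask to what extent this matrix determines the surface (the Torelli problem), whether the period map is an immersion (the local Torelli problem), and which matrices occur (the Schottky problem).

For the universal Teichm\"uller space these questions were taken up by S.~Nag and D.~Sullivan \cite{NS}. L.~Takhtajan and L.-P.~Teo \cite{TT} identified the period map with the Grunsky operator and proved its holomorphicity in the operator norm. In this case the map is biholomorphic onto its image, because the Schwarzian derivative can be read off from the Grunsky kernel; see T.~Liu and Y.~Shen \cite{LS} for a recent treatment.

D.~Radnell, E.~Schippers and W.~Staubach \cite{RSS} treated genus zero and $n$ borders. They paired a generalized Grunsky operator with a point of the Teichm\"uller space of the $n$-punctured sphere, and showed that the pair is holomorphic and is injective modulo boundary Dehn twists. In higher genus, M.~Shirazi \cite{Sh} defined a Grunsky operator and bounded its norm. Schippers and Staubach \cite{SS} then defined a period map for all $g$ and $n$ and showed that it takes values in a Siegel disk. They left open whether it is holomorphic, also on the Weil--Petersson class, and whether it provides coordinates on Teichm\"uller space. Related results are known in other categories. E.~Arbarello and C.~De~Concini \cite{ADC} constructed an injective extended Torelli map for curves with one formal coordinate. For smooth borders, M.~Belishev and D.~Korikov \cite{BK} proved that the Dirichlet-to-Neumann map determines a surface continuously in the Teichm\"uller metric.

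In this paper we prove holomorphicity and answer the three questions above, for all $g\geq0$ and $n\geq1$. The main result, Theorem \ref{th:main}, is that the period map induces a \emph{closed holomorphic embedding} of Teichm\"uller space modulo the Torelli group into an explicit open subset $\Sg^\circ$ of the Siegel disk. There is no hyperelliptic exception, and the image is closed in the whole Siegel disk only when $(g,n)=(0,1)$. In genus zero this removes the finite-dimensional factor from the construction of \cite{RSS}, and strengthens injectivity to an embedding. The image is characterized in Theorems \ref{th:image0} and \ref{th:image}. For $g=0$ the characterization consists of two equations. For $g\geq1$ it is a criterion in terms of an algebra of functions, and we do not obtain explicit equations.

We work with closed $L^2$ one-forms on the surface obtained by capping the borders. Holomorphicity then follows from a Neumann series, whose first term is a variational formula of the type of H.~Rauch and L.~Ahlfors. The embedding property requires three further results: a converse to the strict Grunsky inequality in any genus, a factorization of integrable quadratic differentials, and a compactness theorem in the Teichm\"uller metric. The description of the image builds on the multiplication-closed polarizations of \cite{NS}, on I.~Krichever's reconstruction of a curve from an algebra \cite{Kr}, and on the use of exponentials to describe integral cohomology as in \cite{ADC}.

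\subsection{One-forms on compact surfaces}
Let $\disk$ be the unit disk, and let $\Delta$ be the disjoint union of $n$ copies $\disk_1,\ldots,\disk_n$ of it, with centres $0_1,\ldots,0_n$. A map $f$ on $\Delta$ is thus an $n$-tuple $(f_1,\ldots,f_n)$. We write $\Delta_r$ for the analogous union of disks of radius $r$, $A^{\cl}$ for the closure of a set $A$, and $K(\Phi)$ for the maximal dilatation of a quasiconformal map $\Phi$. On $\Delta$ we identify forms with their coefficients when convenient. One-forms are normed by
\[ \|p\,dz+q\,d\bar z\|^2=\iint(|p|^2+|q|^2)\,dA, \]
and $A^2(U)$ is the space of $L^2$ holomorphic one-forms on $U$.

Let $R$ be a compact Riemann surface of genus $g$. A \emph{marking} is a symplectic basis $a_j,b_j$ of $H_1(R,\Z)$. By the Hodge decomposition, a closed $L^2$ one-form $\alpha$ is the sum of a harmonic form and a form $dH$ with $H\in W^{1,2}(R)$; here $\|\partial H\|=\|\bar\partial H\|$. So $\alpha$ has period vectors $a(\alpha),b(\alpha)\in\C^g$, and
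\begin{equation}\label{eq:bilinear}
\iint_R\alpha\wedge\alpha'=a(\alpha)\cdot b(\alpha')-b(\alpha)\cdot a(\alpha'),
\end{equation}
where the dot product is bilinear. Pull-back by a marking-preserving quasiconformal map is bounded on $L^2$ and preserves closedness and periods.

Let $\omega_R=(\omega_1,\ldots,\omega_g)$ be the holomorphic forms dual to the $a_j$, and let $\tau_R$ be the period matrix. Let $B_R$ be the canonical bidifferential \cite{Fay}. It is symmetric, holomorphic off the diagonal, and differs from $(x-y)^{-2}dx\,dy$ by a holomorphic term in any chart. The form $B_R(\cdot,y)$ has $a$-periods $0$ and $b$-periods $2\pi i\,\omega_R(y)$. We let $B_0$ be the bidifferential on $\Delta\times\Delta$ which equals $(z-w)^{-2}dz\,dw$ on each $\disk_i\times\disk_i$ and is zero elsewhere.

\begin{lemma}\label{le:hodge}
Given $c\in\C^g$ and an $L^2$ form $\psi$ of type $(0,1)$ on $R$, there is a unique closed $L^2$ form $\alpha$ with $a(\alpha)=c$ and $\alpha^{0,1}=\psi$. It satisfies $\alpha^{1,0}=c\cdot\omega_R+\mathbf S\psi$, where $\mathbf S$ is the bounded operator
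\[ \mathbf S\psi(x)=\frac1{2\pi i}\,\mathrm{p.v.}\iint_{R}B_R(x,y)\wedge\psi(y). \]
\end{lemma}
\begin{proof}
The difference of two solutions is holomorphic with zero $a$-periods, so it vanishes. For existence, a partition of unity lets us assume that $\psi$ is compactly supported in a small coordinate disk. We represent the $a_j$ by curves avoiding this disk. In the disk, $\mathbf S\psi$ is the Beurling transform of $\psi$ plus a holomorphic form. Off the support of $\psi$ it is holomorphic, and it has zero $a$-periods. The Beurling transform is bounded on $L^2$ and takes $\bar\partial H$ to $\partial H$. Hence $\mathbf S$ is bounded and $\psi+\mathbf S\psi$ is closed.
\end{proof}

\section{Grunsky map for surfaces of arbitrary genus}
\subsection{The period operator}
Throughout this section $R$ is marked and $f:\Delta\to R$ is injective and holomorphic. Put $\Omega_i=f(\disk_i)$ and $\Omega=f(\Delta)$. We call $f$ a \emph{rigging} if it extends to a quasiconformal embedding of $\Delta_r$ for some $r>1$. Equivalently, each $f_i$ extends quasiconformally past the unit circle and the sets $\Omega_i^{\cl}$ are disjoint.

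Consider the Hilbert spaces
\[ \mathcal E=\C^g\oplus\overline{A^2(\Delta)},\qquad \mathcal E'=\C^g\oplus A^2(\Delta), \]
which are in duality under $\langle(c,\bar u),(b,\theta)\rangle=c\cdot b+\iint_\Delta\theta\wedge\bar u$.

\begin{definition}
For $\xi=(c,\bar u)\in\mathcal E$, let $\alpha_\xi$ be the closed $L^2$ form on $R$ with $a$-periods $c$ whose $(0,1)$ part is $f_*\bar u$ on $\Omega$ and zero elsewhere. The \emph{period operator} $\Per=\Per(R,f):\mathcal E\to\mathcal E'$ is
\[ \Per\xi=\big(b(\alpha_\xi),\,f^*\alpha_\xi^{1,0}\big). \]
\end{definition}
The second component is holomorphic because $\bar u$ is closed, and $\Per$ is bounded by Lemma \ref{le:hodge}.

Let $\mathfrak B$ be the Banach space of bounded operators $\T:\mathcal E\to\mathcal E'$ such that $\langle\xi,\T\xi'\rangle=\langle\xi',\T\xi\rangle$. Each $\T\in\mathfrak B$ has the form
\[ \T(c,\bar u)=\Big(\tau c+\iint_\Delta v\wedge\bar u,\ \ c\cdot v+\frac1{2\pi i}\iint_\Delta G(\cdot,w)\wedge\overline{u(w)}\Big), \]
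where $\tau$ is a symmetric matrix, $v=(v_1,\ldots,v_g)\in A^2(\Delta)^g$, and $G$ is a symmetric holomorphic bidifferential on $\Delta\times\Delta$. Indeed, $G(\cdot,w)$ is $-\pi$ times the second component of $\T(0,\overline{k_w})$, where $k_w$ is the Bergman kernel of $\Delta$ at $w$. We write $\T=(\tau,v,G)$. Since $\|k_w\|^{-2}=\pi(1-|w|^2)^2$, we have
\begin{equation}\label{eq:kernelbound}
|G(z,w)|\leq\frac{\|\T\|}{(1-|z|^2)(1-|w|^2)}.
\end{equation}
For $\xi=(c,\bar u)$ and $\T\xi=(b,\theta)$, put
\[ E_\T(\xi)=\im(\bar c\cdot b)+\|u\|^2-\|\theta\|^2. \]

\begin{theorem}\label{th:kernel}
The operator $\Per=\Per(R,f)$ lies in $\mathfrak B$, and
\[ \Per=(\tau_R,\ f^*\omega_R,\ f^*B_R-B_0),\qquad E_\Per(\xi)=\|\alpha_\xi\|^2_{R\setminus\Omega}. \]
\end{theorem}
\begin{proof}
Off $\Omega$ the forms $\alpha_\xi$ have type $(1,0)$. So \eqref{eq:bilinear} applied to $\alpha_\xi,\alpha_{\xi'}$ gives
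\[ c\cdot b'-b\cdot c'=\iint_\Delta(\theta\wedge\overline{u'}-\theta'\wedge\bar u), \]
which is the required symmetry. Applied to $\alpha_\xi,\overline{\alpha_\xi}$ and multiplied by $i/2$, it gives $\im(\bar c\cdot b)=\|\alpha_\xi\|^2_{R\setminus\Omega}+\|\theta\|^2-\|u\|^2$. The values of $\tau$ and $v$ come from $\alpha_{(c,0)}=c\cdot\omega_R$. The value of $G$ follows from Lemma \ref{le:hodge} and Schiffer's identity $\mathrm{p.v.}\iint_\disk(z-w)^{-2}\overline{u(w)}\,dA_w=0$, valid for $u\in A^2(\disk)$ and $z\in\disk$ \cite{BS}.
\end{proof}

\begin{remark}\label{re:genus0}
For $g=0$ we have $f^*B_R=f'(z)f'(w)(f(z)-f(w))^{-2}dz\,dw$. Thus, after reflection in the circle, $\Per$ is the generalized Grunsky operator of \cite{RSS}. The integral formula there has the opposite sign in the off-diagonal blocks, which amounts to a fixed linear automorphism of $\mathfrak B$.
\end{remark}

\begin{definition}
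Let $\Sg$ be the set of $\T\in\mathfrak B$ for which there is an $\epsilon>0$ with $E_\T(\xi)\geq\epsilon\|\xi\|^2$ for all $\xi$. Let $\Sg^\circ$ be the set of $(\tau,v,G)\in\Sg$ such that
\begin{itemize}
\item if $g\geq1$, the forms $v_1,\ldots,v_g$ are linearly independent on each $\disk_i$;
\item if $g=0$, the kernel $G$ is not identically zero on any $\disk_i\times\disk_j$ with $i\neq j$.
\end{itemize}
\end{definition}

Both sets are open in $\mathfrak B$, and $\im\tau>0$ on $\Sg$. For $g=0$, $\Sg$ is the open unit ball. In general, put
\begin{equation}\label{eq:cayley}
x=\big(\tfrac12(c-ib),\bar u\big),\qquad y=\big(\tfrac12(c+ib),\theta\big),
\end{equation}
so that $E_\T(\xi)=\|x\|^2-\|y\|^2$. For $\T\in\Sg$ the map $\xi\mapsto x$ is invertible, being block triangular with diagonal blocks $\frac12(1-i\tau)$ and $1$. Hence $\mathbf Z:x\mapsto y$ is well defined and $\|\mathbf Z\|<1$. The Cayley transform $\T\mapsto\mathbf Z$ identifies $\Sg$ with the usual Siegel disk.

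\subsection{Positivity and quasiconformal extendibility}
If $f$ is a rigging, let $\riem=R\setminus\Omega^{\cl}$. Let $A^2_{se}(\riem)$ be the space of \emph{semi-exact} forms, that is, elements of $A^2(\riem)$ with zero period around each border. The next lemma shows that the graph of $\Per$ consists of the periods and boundary values of these forms. It is therefore the polarization of \cite{SS}, with cohomology recorded by means of the marking. The lemma is essentially contained in \cite{SS}; we include the short proof.

\begin{lemma}\label{le:semiexact}
If $f$ is a rigging, then $\xi\mapsto\alpha_\xi|_\riem$ is an isomorphism of $\mathcal E$ onto $A^2_{se}(\riem)$.
\end{lemma}
\begin{proof}
Extend $f$ quasiconformally to $\Delta_r$, and note that $\partial\Omega$ has area zero. If $\beta\in A^2_{se}(\riem)$, then $f^*\beta=dH$ on the annuli $1<|z|<r$. The function $H$ has a unique extension in $W^{1,2}(\Delta_r)$ which is harmonic on $\Delta$, and this extension satisfies $\|dH\|_\Delta\leq C\|\beta\|$. So $\beta$ has a unique extension to a closed $L^2$ form on $R$ which is harmonic on $\Omega$, and its norm is at most $C'\|\beta\|$. These extensions are exactly the forms $\alpha_\xi$, and $\|\xi\|$ is comparable to $\|\alpha_\xi\|_R$.
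\end{proof}

We will use two characterizations of quasidisks. By the theorem of R.~K\"uhnau and Ch.~Pommerenke \cite[Section 9.4]{Po}, a univalent map of $\disk$ whose Grunsky operator has norm less than one extends quasiconformally to the sphere. By the theorem of S.~Vodop'yanov, V.~Gol'dshtein and T.~Latfullin \cite{VGL} (see also \cite{Jo}), a bounded simply connected domain $D\subset\C$ is a quasidisk if every function $h$ on $D$ with $dh\in L^2$ extends to a function $H$ on $\C$ with $\|dH\|_\C\leq C\|dh\|_D$. The following result extends the first of these to all $g$ and $n$. Its forward implication is the known Grunsky inequality \cite{Sh,SS}.

\begin{theorem}\label{th:criterion}
An injective holomorphic map $f:\Delta\to R$ is a rigging if and only if $\Per(R,f)\in\Sg$. In that case $\Per(R,f)\in\Sg^\circ$.
\end{theorem}
\begin{proof}
If $f$ is a rigging, then $\Per\in\Sg^\circ$ by Theorem \ref{th:kernel} and Lemma \ref{le:semiexact}. Conversely, assume that $\Per\in\Sg$. We first prove an extension property.
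\begin{quote}
(E) For every real function $h$ on $\Omega$ with $dh\in L^2$, there is an $H\in W^{1,2}(R)$ with $dH=dh$ on $\Omega$ and $\|dH\|_R\leq C\|dh\|_\Omega$.
\end{quote}
By the Dirichlet principle on $\Delta$, $dh$ is the orthogonal sum of a harmonic form and a limit of differentials of test functions on $\Omega$. The second summand extends by zero to an exact form on $R$, so we may assume that $h$ is harmonic. In the notation of \eqref{eq:cayley},
\[ \bar x+\mathbf Zx=(\re c+i\re b,\ u+\theta). \]
Since $\|\mathbf Z\|<1$, the real-linear map $x\mapsto\bar x+\mathbf Zx$ has a bounded inverse. So there is a $\xi$ with $\|\xi\|\leq C\|dh\|$, $\re c=\re b=0$ and $u+\theta=f^*\partial h$. The form $\alpha_\xi+\overline{\alpha_\xi}$ is exact and equals $dh$ on $\Omega$. This proves (E).

Give $R$ a metric of constant curvature, denote its disks by $D(p,r)$, and fix $r_0$ smaller than the injectivity radius. If $H\in W^{1,2}(R)$ has oscillation at least one on almost every circle $\partial D(p,r)$ with $\delta<r<r_1\leq r_0$, then the Cauchy--Schwarz inequality gives
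\begin{equation}\label{eq:osc}
\|dH\|^2\geq C^{-1}\log(r_1/\delta).
\end{equation}

Suppose that $p\in\Omega_i^{\cl}\cap\Omega_j^{\cl}$ with $i\neq j$. Take a function of finite Dirichlet integral which is smooth off $p$ and equals $\log\log(1/\operatorname{dist}(\cdot,p))$ near $p$. Let $h$ be this function on $\Omega_i$ and zero on the rest of $\Omega$, and let $H$ be given by (E). Every small circle about $p$ meets both $\Omega_i$ and $\Omega_j$, and $H-h$ is constant on each of these domains. So the oscillation of $H$ on these circles tends to infinity, contradicting \eqref{eq:osc}. Thus the closures are disjoint.

It remains to extend each $f_i$. If $g=0$, apply the K\"uhnau--Pommerenke theorem to the diagonal blocks of $\Per$. If $g\geq1$, we first place $\Omega_i^{\cl}$ in a chart.

We claim that for small $\delta>0$, any $p,q\in\Omega_i$ at distance less than $\delta$ lie in the same component of $\Omega_i\cap D(p,r_0)$. Suppose that they lie in distinct components $U$ and $U'$. Since $\Omega_i$ is connected, both components meet every circle about $p$ with radius in $(\delta,r_0)$. Let $\chi$ be a fixed radial cut-off function supported in $D(p,r_0)$ and equal to one on $D(p,r_0/2)$. Apply (E) to the function equal to $\chi$ on $U$ and to zero on the rest of $\Omega$. Then \eqref{eq:osc} bounds $\log(r_0/2\delta)$ independently of $p$ and $q$, which proves the claim. We take $\delta<r_0/2$.

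Let $\zeta:\Omega_i\to\C$ be a lift of the inclusion to the universal cover $\C$ or $\disk$ of $R$. For $p\in\Omega_i$, let $\zeta_p$ be the local inverse of the covering on $D(p,r_0)$ with $\zeta_p(p)=\zeta(p)$. If $\operatorname{dist}(p,q)<\delta$, the claim gives $\zeta_p(q)=\zeta(q)$, so $\zeta_p=\zeta_q$ on $D(q,\delta)$. Hence the maps $\zeta_p|_{D(p,\delta/2)}$ extend $\zeta$ to a section of the covering over a neighbourhood $N$ of $\Omega_i^{\cl}$. A section is injective, so $\zeta$ is a chart on $N$.

Given $h$ on $\Omega_i$, extend it by zero to $\Omega$ and apply (E). Subtract from $H$ its mean, and multiply by a cut-off function supported in $N$ and equal to one on $\Omega_i$. By the Poincar\'e inequality this shows that $\zeta(\Omega_i)$ satisfies the hypothesis of the Vodop'yanov--Gol'dshtein--Latfullin theorem. So it is a quasidisk, and $\zeta\circ f_i$ extends quasiconformally.
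\end{proof}

\section{Period map}
\subsection{Teichm\"uller space and rigged surfaces}
Fix a marked surface $R$ with a rigging $f$, and let $\riem=R\setminus\Omega^{\cl}$. Every bordered surface of genus $g$ with $n$ borders arises in this way, by sewing on disks.

The Teichm\"uller space $T(\riem)$ consists of the quasiconformal maps of $\riem$ onto other surfaces, where $F_1\sim F_2$ if $F_2^{-1}\circ\sigma\circ F_1$ is homotopic to the identity rel boundary for some conformal map $\sigma$. We write $[\mu]$ for the class of a map with Beltrami differential $\mu$. The following facts are standard \cite{Le,Na}. The projection $\mu\mapsto[\mu]$ is holomorphic and has local holomorphic sections through every point. Changes of base point are biholomorphic. The tangent space at $[0]$ is the dual $Q(\riem)^*$ of the space of integrable holomorphic quadratic differentials, and $\mu$ represents the functional $(\mu,q)=\iint_\riem\mu q\,dz\wedge d\bar z$.

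The quasiconformal self-maps $\rho$ of $\riem$ which fix $\partial\riem$ pointwise, taken modulo homotopy rel boundary, act biholomorphically on $T(\riem)$ by $[F]\mapsto[F\circ\rho^{-1}]$. The \emph{Torelli group} $\mathcal I$ consists of those classes whose extension by the identity acts trivially on $H_1(R,\Z)$. We call $T(\riem)/\mathcal I$ the \emph{Torelli space}. For $g=0$ it is the rigged moduli space.

Extend $\mu$ by zero to $R$, and let $F^\mu:R\to R^\mu$ be quasiconformal with dilatation $\mu$. Give $R^\mu$ the induced marking and the rigging $f^\mu=F^\mu\circ f$. An isomorphism of marked rigged surfaces is a biholomorphism which respects markings and riggings. The next lemma is a marked version of a result of Radnell and Schippers \cite{RS}.

\begin{lemma}\label{le:moduli}
The group $\mathcal I$ acts freely. The map $[\mu]\mapsto(R^\mu,f^\mu)$ induces a bijection of $T(\riem)/\mathcal I$ onto the set of isomorphism classes of marked rigged surfaces of type $(g,n)$.
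\end{lemma}
\begin{proof}
The mapping classes taking $[\mu]$ to $[\nu]$ are those of the maps $\rho=(F^\nu)^{-1}\circ\sigma\circ F^\mu$, where $\sigma:F^\mu(\riem)\to F^\nu(\riem)$ is conformal and $\rho$ fixes $\partial\riem$ pointwise. Quasicircles are removable for continuous conformal maps. So these $\sigma$ are exactly the restrictions of biholomorphisms $R^\mu\to R^\nu$ with $\sigma\circ f^\mu=f^\nu$. Such a map preserves the markings if and only if $[\rho]\in\mathcal I$. If $\mu=\nu$ it is the identity, so the action is free.

Now let $(R',f')$ be given. There is an orientation-preserving diffeomorphism $R\to R'$ which respects the markings. By the quasiconformal extension theorem \cite[Section II.8]{LV}, it is homotopic to a quasiconformal map equal to $f'\circ f^{-1}$ on $\Omega$; see \cite{RS}. This gives surjectivity.
\end{proof}

By this lemma and Theorem \ref{th:criterion}, we may define the \emph{period map}
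\[ \Pi:T(\riem)\longrightarrow\Sg^\circ,\qquad [\mu]\longmapsto\Per(R^\mu,f^\mu). \]
Replacing $(R,f)$ by $(R^\mu,f^\mu)$ changes $\Pi$ only by the change of base point. Local statements therefore need only be proved at $[0]$.

\subsection{Holomorphicity and the differential of $\Pi$}
We regard $\mu$ as an operator from forms of type $(1,0)$ to forms of type $(0,1)$.

\begin{theorem}\label{th:holomorphic}
If $\|\mu\|_\infty<1$ and $\|\mu\|_\infty\|\mathbf S\|<1$, then
\begin{equation}\label{eq:variation}
\big\langle\xi',(\Pi[\mu]-\Pi[0])\xi\big\rangle=\iint_\riem\alpha_{\xi'}\wedge\mu(1-\mathbf S\mu)^{-1}\alpha_\xi^{1,0}.
\end{equation}
In particular, $\Pi$ is holomorphic.
\end{theorem}
\begin{proof}
Let $\alpha$ be the pull-back by $F^\mu$ of the form on $R^\mu$ associated with $\xi=(c,\bar u)$, and let $\phi=\alpha^{1,0}$. Then $\alpha$ is closed, $a(\alpha)=c$, and $\alpha^{0,1}=\mu\phi+f_*\bar u$. Lemma \ref{le:hodge} gives $\phi=\alpha_\xi^{1,0}+\mathbf S\mu\phi$, so $\phi=(1-\mathbf S\mu)^{-1}\alpha_\xi^{1,0}$. Moreover $\Pi[\mu]\xi=(b(\alpha),f^*\phi)$. Write $\xi'=(c',\overline{u'})$ and $\Pi[0]\xi'=(b',\theta')$. By \eqref{eq:bilinear},
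\[ c'\cdot b(\alpha)-b'\cdot c=\iint_\riem\alpha_{\xi'}\wedge\mu\phi+\iint_\Delta(\theta'\wedge\bar u-f^*\phi\wedge\overline{u'}). \]
Since $\Pi[0]$ is symmetric, this is \eqref{eq:variation}. The right side of \eqref{eq:variation} is a power series in $\mu$ which converges in operator norm.
\end{proof}

\begin{remark}
The same formula applies to the Weil--Petersson class. Let $\lambda$ be the hyperbolic density of $\riem$. The injectivity radius of $\riem$ is bounded below, so the mean value inequality gives $\sum_j|\beta_j|^2\leq C\lambda^2$ for an orthonormal basis $(\beta_j)$ of $A^2(\riem)$. Hence $\xi'\mapsto\mu\,\alpha_{\xi'}|_\riem$ has Hilbert--Schmidt norm at most $C\|\mu\|_{L^2(\lambda^2dA)}$. By \eqref{eq:variation}, the map $\mu\mapsto\Pi[\mu]-\Pi[0]$ is holomorphic from a neighbourhood of zero in $L^\infty\cap L^2(\lambda^2dA)$ into the Hilbert--Schmidt operators.
\end{remark}

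Use Lemma \ref{le:semiexact} to regard $\mathfrak B$ as the space of bounded symmetric bilinear forms on $A^2_{se}(\riem)$. By \eqref{eq:variation}, the differential of $\Pi$ at $[0]$ sends the class of $\mu$ to
\[ \mathbf b_\mu(\beta,\beta')=(\mu,\beta\beta'). \]
To invert it, we express each $q\in Q(\riem)$ in terms of products of semi-exact forms, with a bound on the norms. For the disk this is the known weak factorization of the Bergman space; compare \cite{CRW}.

\begin{theorem}\label{th:immersion}
The differential of $\Pi$ has a bounded linear left inverse at every point.
\end{theorem}
\begin{proof}
We construct a bounded linear map $\Lambda$ from bilinear forms on $A^2_{se}(\riem)$ to $Q(\riem)^*$ such that $(\Lambda\mathbf b_\mu)(q)=(\mu,q)$. This problem involves only $\riem$. We may therefore sew on the disks by means of collar charts, and assume that $f$ is injective and holomorphic on $\Delta_{r^3}$ for some $r>1$. We use $z=f^{-1}$ as coordinate on the collars $\mathcal C_i=f_i(\{1<|z|<r\})$.

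For $w\in\Delta$ put $\beta_w=(1-|w|^2)B_R(\cdot,f(w))/dw$. This form is semi-exact on $\riem$, and on the collars it equals $(1-|w|^2)(B_0+G)(z,w)\,dz$ with $G$ holomorphic on $\Delta_{r^3}\times\Delta_{r^3}$. We have
\begin{equation}\label{eq:integrals}
\iint_{|z|>1}|z-w|^{-2k}dA_z\leq C(1-|w|)^{2-2k},\qquad k=2,3.
\end{equation}
The case $k=2$ shows that the $\beta_w$ are bounded in $A^2_{se}(\riem)$. They depend continuously on $w$.

Let $q\in Q(\riem)$ have norm one. On $\mathcal C_i$ split its Laurent series as $q_i^-+q_i^+$, where $q_i^-$ contains the powers $z^k$ with $k\leq-4$. Cauchy's estimates on $|z|=r^2$ show that $q_i^+$ and its derivative are bounded on $\mathcal C_i$, independently of $q$. So $q_i^-$ is bounded in $L^1(\mathcal C_i)$, and uniformly bounded on $|z|=r$. The maximum principle for $z^4q_i^-$ then bounds $q_i^-$ in $L^1(|z|>1)$. Thus $\tilde q_i(t)=t^{-4}q_i^-(1/t)$ is holomorphic on $\disk$ and bounded in $L^1(\disk)$. The reproducing formula with weight $(1-|t|^2)^2$ gives
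\[ q_i^-(z)=\iint_{\disk_i}m(w)\frac{(1-|w|^2)^2}{(z-w)^4}\,dA_w,\qquad\text{where } m(w)=\frac3\pi\tilde q_i(\bar w)\text{ on }\disk_i. \]
The function $m$ depends linearly on $q$, and $\|m\|_{L^1(\Delta)}\leq C$. Put
\[ q_0=q-\iint_\Delta m(w)\beta_w^2\,dA_w\in Q(\riem). \]
On $\mathcal C_i$ the terms $B_0^2$ cancel $q_i^-$, leaving
\[ q_0(z)=q_i^+(z)-\iint_\Delta m(w)(1-|w|^2)^2(2B_0G+G^2)(z,w)\,dA_w. \]
By \eqref{eq:integrals}, the functions $(1-|w|^2)^2(2B_0G+G^2)(\cdot,w)$ are bounded in $W^{1,2}(\mathcal C_i)$ uniformly in $w$. Hence $q_0$ is bounded in $W^{1,2}(\mathcal C_i)$. On the rest of $\riem$, which is compact, Cauchy's estimates bound $q_0$ and its derivative.

By the theorem of R.~Gunning and R.~Narasimhan \cite{GN}, every open Riemann surface has a holomorphic function without critical points. Let $F$ be one on $R\setminus\{f(0_1)\}$. The holomorphic function $h=q_0/(dF)^2$ depends linearly on $q$ and is bounded in $W^{1,2}(\riem)$. Furthermore
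\[ q_0=d(hF)\,dF-\tfrac12\,d(F^2)\,dh, \]
and the four factors on the right are exact and bounded in $A^2(\riem)$. Therefore
\[ (\Lambda\mathbf b)(q)=\iint_\Delta m(w)\,\mathbf b(\beta_w,\beta_w)\,dA_w+\mathbf b(d(hF),dF)-\tfrac12\mathbf b(d(F^2),dh) \]
has the required properties.
\end{proof}

\subsection{Sequences of period operators}
We now show that convergence of period operators forces convergence in the Teichm\"uller metric. We begin with two lemmas on nearly conformal maps.

\begin{lemma}\label{le:interpolate}
Let $L\subset\disk$ be compact. Let $\varphi_k:\disk\to\C$ be quasiconformal embeddings with $K(\varphi_k)\to1$ and $\varphi_k\to\id$ locally uniformly. For large $k$ there are quasiconformal self-maps $\tilde\varphi_k$ of $\disk$, equal to $\varphi_k$ on $L$ and to the identity near $\partial\disk$, such that $K(\tilde\varphi_k)\to1$ and $\tilde\varphi_k\to\id$ uniformly.
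\end{lemma}
\begin{proof}
Choose $s<1$ with $L\subset\{|z|<s\}$. Let $u_k$ be the quasiconformal map of $\C$ fixing $0$ and $1$ whose dilatation is that of $\varphi_k$ on $|z|<s$ and zero elsewhere. Then $u_k\to\id$ locally uniformly. On each compact subset of $\{|z|<s\}$, the maps $\psi_k=\varphi_k\circ u_k^{-1}$ are eventually conformal and converge to the identity. Let $\chi_1\in C_c^\infty(\{|z|<s\})$ equal one near $L$, and let $\chi_2\in C_c^\infty(\disk)$ equal one near $\{|z|\leq s\}$. Put
\[ \tilde\varphi_k=\big(\id+\chi_1(\psi_k-\id)\big)\circ\big(\id+\chi_2(u_k-\id)\big). \]
On the supports of $d\chi_1$ and $d\chi_2$ respectively, $\psi_k$ and $u_k$ are conformal, so they converge to the identity in $C^1$. Thus each factor is a local homeomorphism whose maximal dilatation tends to one. Each is the identity outside a compact subset of $\disk$, and so is a homeomorphism.
\end{proof}

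\begin{lemma}\label{le:adjust}
Let $\Phi_k:R\to R_k$ be marking-preserving quasiconformal maps with $K(\Phi_k)\to1$. Let $U$ be open and relatively compact in a finite disjoint union of coordinate disks of $R$. By precomposing with quasiconformal self-maps which tend uniformly to the identity, and whose maximal dilatations tend to one, we can make $\Phi_k$ conformal on $U$ for large $k$, in such a way that
\[ \tau_{R_k}\to\tau_R,\qquad\Phi_k^*\omega_{R_k}\to\omega_R,\qquad\Phi_k^*B_{R_k}-B_R\to0. \]
The last two limits are uniform on $U$ and $U\times U$ respectively.
\end{lemma}
\begin{proof}
Identify each coordinate disk with $\disk$, and choose $s<t<1$ so that $U^{\cl}$ lies in the disks $|z|<s$. In each disk let $\varphi_k:\disk\to\disk$ fix $0$ and $1$ and have the dilatation of $\Phi_k$. Apply Lemma \ref{le:interpolate} with $L=\{|z|\leq t\}$, and replace $\Phi_k$ by $\Phi_k\circ\tilde\varphi_k^{-1}$. For large $k$ this map is conformal on the disks $|z|<s$. These disks define a rigging $e$, and $\Per(R_k,\Phi_k\circ e)\to\Per(R,e)$ by \eqref{eq:variation}. The limits now follow from Theorem \ref{th:kernel} and \eqref{eq:kernelbound}.
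\end{proof}

We also need Ahlfors' extension theorem in the following form \cite[Theorem II.4.1]{Le}. Let $\mathcal S$ denote the Schwarzian derivative, and let $\lambda_D$ be the hyperbolic density of $D$, normalized by $\lambda_\disk=(1-|z|^2)^{-1}$. For each $K$ there is an $\epsilon(K)>0$ with the following property. If $D$ is a $K$-quasidisk, $\varphi$ is meromorphic on $D$, and $N=\sup_D\lambda_D^{-2}|\mathcal S\varphi|<\epsilon(K)$, then $\varphi$ extends to a quasiconformal map of the sphere whose Beltrami coefficient has norm at most $N/\epsilon(K)$.

\begin{theorem}\label{th:proper}
Let $(R_k,f_k)$ be marked rigged surfaces of type $(g,n)$ such that $\Per(R_k,f_k)\to\T\in\Sg^\circ$. After passing to a subsequence, there are a marked rigged surface $(R,f)$ and marking-preserving quasiconformal maps $\Psi_k:R\to R_k$ such that $\Psi_k\circ f=f_k$ and $K(\Psi_k)\to1$.
\end{theorem}
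\begin{proof}
In this proof the subscript $k$ always indexes the sequence. Write $\Per_k=\Per(R_k,f_k)=(\tau_k,v^{(k)},G_k)$ and $\T=(\tau,v,G)$. We pass to subsequences without comment.

\emph{Step 1. There are a marked surface $R$ and marking-preserving maps $\Phi_k:R\to R_k$ with $K(\Phi_k)\to1$.}

If $g=0$, identify $R_k$ with the sphere so that $f_k(z)=1/z+O(z)$ on $\disk_1$, and take $\Phi_k=\id$. If $g=1$, take the real-linear maps $\C/(\Z+\tau\Z)\to\C/(\Z+\tau_k\Z)$. Now let $g\geq2$. For a real closed form $\alpha$ on $R_k$, \eqref{eq:bilinear} gives $b(\alpha)-\tau_ka(\alpha)=\iint\omega_{R_k}\wedge\alpha$. Since $\tau_k\to\tau$ and $\im\tau>0$,
\begin{equation}\label{eq:periodbound}
|a(\alpha)|+|b(\alpha)|\leq C\|\alpha\|,
\end{equation}
with $C$ independent of $k$.

Suppose that the length of the shortest closed geodesic of $R_k$ tends to zero. By the collar lemma, $R_k$ contains an essential annulus $\{\epsilon<|t|<1/\epsilon\}$ with $\epsilon=\epsilon_k\to0$. If the annulus does not separate $R_k$, extend $d\log|t|/\log\epsilon^{-2}$ by zero. This closed form has integral periods, not all zero, and its norm tends to zero. That contradicts \eqref{eq:periodbound}.

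If the annulus separates, both sides have positive genus. Cut along $|t|=1$, and close up the side containing $|t|>1$ with the disk $|t|\leq1$. On the resulting compact surface take a holomorphic form of norm one. On $|t|<1/\epsilon$ it equals $dh$ with $h(0)=0$, and $|h|+|h'|=O(\epsilon)$ on $|t|\leq2$. Replace $dh$ there by $d(\chi h)$, where $\chi$ is a fixed smooth function equal to zero near $|t|\leq1$ and to one near $|t|\geq2$. We obtain a closed form $\gamma^+_k$ on $R_k$, supported on one side of $|t|=1$, with
\[ \|\gamma_k^+\|=1+O(\epsilon),\qquad\|(\gamma_k^+)^{0,1}\|=O(\epsilon). \]
By the Hodge decomposition, $\gamma_k^+$ is within $O(\epsilon)$ of a holomorphic form $c_k^+\cdot\omega_{R_k}$. The other side gives $\gamma_k^-$ and $c_k^-$ in the same way. Since $\|c\cdot\omega_{R_k}\|^2=\bar c\cdot(\im\tau_k)c$, we may assume that $c_k^\pm\to c^\pm\neq0$. The forms $\gamma_k^\pm$ have disjoint supports, so
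\[ \iint_\Delta|c^+\cdot v|\,|c^-\cdot v|\leq\limsup_k\iint_{R_k}|c_k^+\cdot\omega_{R_k}|\,|c_k^-\cdot\omega_{R_k}|=0. \]
One of the forms $c^\pm\cdot v$ therefore vanishes on $\disk_1$, contrary to $\T\in\Sg^\circ$.

The lengths of closed geodesics are thus bounded below. By Mumford's compactness theorem \cite{Mu}, the $R_k$ subconverge in moduli space, so there are maps $\Phi_k:R\to R_k$ with $K(\Phi_k)\to1$. Apply \eqref{eq:periodbound} to the push-forwards of a basis of integral harmonic forms on $R$. This shows that the $\Phi_k$ pull back only finitely many markings to $R$, so we may assume that these all coincide.

\emph{Step 2. The maps $e_k=\Phi_k^{-1}\circ f_k$ converge locally uniformly to a rigging $f$, and $\Per(R,f)=\T$.}

The $e_k$ form a normal family. If $g\geq2$, they lift to uniformly quasiconformal maps into $\disk$ which take the centres into a fixed compact set. If $g=1$, the lifts of $f_k$ are primitives of $v^{(k)}$. If $g=0$, the normalized univalent maps on $\disk_1$ form a compact family, and the other disks are mapped into $\{|z|\leq2\}$. Let $f$ be a limit. It is holomorphic since $K(e_k)\to1$, and it is unaffected by the modifications of $\Phi_k$ in Lemma \ref{le:adjust}.

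Suppose that $f$ is constant on $\disk_i$. If $g\geq1$, apply Lemma \ref{le:adjust} to a neighbourhood of its value. Then $v^{(k)}=e_k^*\Phi_k^*\omega_{R_k}\to0$ locally uniformly on $\disk_i$. If $g=0$, then $i\neq1$, and the formula in Remark \ref{re:genus0} shows that $G_k\to0$ on $\disk_i\times\disk_1$. Both conclusions contradict $\T\in\Sg^\circ$. So $f$ is an open map. Being a locally uniform limit of injective maps, it is injective by the usual degree argument.

Apply Lemma \ref{le:adjust} to a neighbourhood of the points $f(0_i)$. It gives $\tau=\tau_R$, and also $v=f^*\omega_R$ and $B_0+G=f^*B_R$ near the centres, hence everywhere. So $\Per(R,f)=\T$, and $f$ is a rigging by Theorem \ref{th:criterion}.

\emph{Step 3. Correction of $\Phi_k$ near the caps.}

Choose disjoint coordinate disks $V_i\supset\Omega_i^{\cl}$ and open sets $U_i$ with $\Omega_i^{\cl}\subset U_i\Subset V_i$. Apply Lemma \ref{le:adjust} to $\bigcup U_i$. Fix $i$, identify $V_i$ with $\disk$, and put
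\[ D_\rho=f(\{z\in\disk_i:|z|<\rho\}),\qquad D=D_1,\qquad\varphi_k=e_k\circ f^{-1}:D\to R. \]
Then $\varphi_k\to\id$ locally uniformly, and $\varphi_k$ is conformal on $\varphi_k^{-1}(U_i)$. We do not yet know that $\varphi_k(D)\subset U_i$. Since $f|_{\disk_i}$ extends to a quasiconformal map of the plane, all the $D_\rho$ are $K$-quasidisks for a single $K$.

Let $s_k/6$ and $s/6$ be the restrictions to the diagonal of the regular parts of $\Phi_k^*B_{R_k}$ and $B_R$ in our coordinate. Then $s_k\to s$ uniformly on $U_i$, where $s$ is bounded and uniformly continuous. Wherever $e_k\in U_i$,
\[ 6G_k(z,z)=\mathcal Se_k+s_k(e_k)(e_k')^2,\qquad 6G(z,z)=\mathcal Sf+s(f)(f')^2. \]
The chain rule for $\mathcal S$ and \eqref{eq:kernelbound} give
\begin{equation}\label{eq:schwarzian}
\big|\mathcal S\varphi_k+s_k(\varphi_k)(\varphi_k')^2-s\big|\leq6\|\Per_k-\T\|\,\lambda_D^2\qquad\text{on }\varphi_k^{-1}(U_i).
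\end{equation}

Call $\rho\in[\frac12,1]$ \emph{admissible} for $k$ if
\[ \varphi_k(D_\rho)\subset U_i\qquad\text{and}\qquad N_k(\rho):=\sup_{D_\rho}\lambda_{D_\rho}^{-2}|\mathcal S\varphi_k|\leq\epsilon(K)/2. \]
For large $k$ the value $\frac12$ is admissible, and there is a largest admissible value $\rho_k$. We claim that
\begin{equation}\label{eq:bootstrap}
\delta_k:=\sup_{D_{\rho_k}}|\varphi_k-\id|\to0\qquad\text{and}\qquad N_k(\rho_k)\to0.
\end{equation}
By Ahlfors' theorem the maps $\varphi_k|_{D_{\rho_k}}$ have $3$-quasiconformal extensions to the sphere. These converge to the identity on $D_{1/2}$, so we may assume that they converge uniformly on the sphere, and that $\rho_k\to\rho$. The limit map is the identity on $D_\rho$, hence on its closure. Since $D_{\rho_k}^{\cl}\to D_\rho^{\cl}$ in the Hausdorff metric, $\delta_k\to0$.

Write $\lambda_k=\lambda_{D_{\rho_k}}$, so that $\lambda_k\geq\lambda_D\geq1$. Cauchy's estimate and Koebe's theorem give $\lambda_k^{-1}|\varphi_k'-1|\leq4\delta_k$. Hence $\lambda_k^{-2}|s_k(\varphi_k)(\varphi_k')^2-s|\to0$ uniformly on $D_{\rho_k}$. Together with \eqref{eq:schwarzian}, this proves \eqref{eq:bootstrap}.

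Suppose that $k$ is large and $\rho_k<1$. By \eqref{eq:bootstrap}, $\varphi_k$ maps the compact set $D_{\rho_k}^{\cl}\subset D$ into $U_i$, and $N_k(\rho_k)<\epsilon(K)/2$. By continuity a slightly larger value is admissible, which is a contradiction. So $\rho_k=1$ for large $k$, and $N_k(1)\to0$.

Ahlfors' theorem now extends the $\varphi_k$ to the sphere with maximal dilatations tending to one. Any limit of these extensions is a M\"obius transformation fixing $D$ pointwise, so they converge to the identity. Apply Lemma \ref{le:interpolate} with $L=D^{\cl}$. Do this for each $i$, and extend the resulting maps $\tilde\varphi_k$ by the identity to $R$. Then $\Psi_k=\Phi_k\circ\tilde\varphi_k$ has the required properties.
\end{proof}

\subsection{Representation of Torelli space by period operators}
We can now prove the main theorem. Submanifolds of Banach manifolds are understood in the strong sense: in suitable charts they are open subsets of complemented closed subspaces.

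\begin{theorem}\label{th:main}
Let $g\geq0$ and $n\geq1$. The period map $\Pi:T(\riem)\to\Sg^\circ$ is holomorphic, and its fibres are exactly the orbits of $\mathcal I$. The quotient $T(\riem)/\mathcal I$ is a complex Banach manifold, and $\Pi$ induces a biholomorphism of it onto a closed complex submanifold of $\Sg^\circ$.
\end{theorem}
\begin{proof}
Holomorphicity is Theorem \ref{th:holomorphic}. To find the fibres, we recover a marked rigged surface $(R,f)$ from $\Per(R,f)=(\tau,v,G)$. Put $B=B_0+G$ and $p=f(0_1)$. The line bundle of one-forms with at most a triple pole at $p$ has degree $2g+1$. It is therefore very ample, and its space of sections has dimension $g+2$. A basis consists of $\omega_1,\ldots,\omega_g$ and the first two Taylor coefficients of $B_R(\cdot,f(w))/dw$ at $w=0_1$, which have poles of orders two and three. The resulting embedding $\iota:R\to\mathbb P^{g+1}$ satisfies
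\[ \iota(f(z))=[v_1(z):\cdots:v_g(z):B(z,0_1):\partial_wB(z,0_1)],\qquad z\in\Delta. \]
Suppose that $(R',f')$ has the same period operator. Then $\iota\circ f=\iota'\circ f'$, so the irreducible curves $\iota(R)$ and $\iota'(R')$ coincide. The biholomorphism $\sigma=(\iota')^{-1}\circ\iota$ satisfies $\sigma\circ f=f'$. Since $f^*\sigma^*\omega_{R'}=v=f^*\omega_R$, we have $\sigma^*\omega_{R'}=\omega_R$. Also $\tau_{R'}=\tau_R$, and a homology class is determined by the integrals of holomorphic forms over it. Hence $\sigma$ preserves the markings. By Lemma \ref{le:moduli}, the fibres of $\Pi$ are the orbits of $\mathcal I$.

By Theorem \ref{th:immersion} and the inverse function theorem, each point of $T(\riem)$ has a neighbourhood which $\Pi$ maps biholomorphically onto a submanifold. Since $\Pi$ is invariant and $\mathcal I$ acts freely, this neighbourhood is disjoint from its translates. The quotient is Hausdorff because it injects continuously into $\mathfrak B$. So it is a complex Banach manifold, and the induced map $\overline\Pi$ is an injective immersion.

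In Theorem \ref{th:proper}, the dilatations $\mu_k$ of $\Psi_k$ vanish on $\Omega$ and tend to zero in norm, and $(R_k,f_k)$ is isomorphic to $(R^{\mu_k},f^{\mu_k})$. Thus every sequence in $T(\riem)/\mathcal I$ whose image converges in $\Sg^\circ$ has a convergent subsequence. It follows that $\overline\Pi$ is a closed map into $\Sg^\circ$, and hence a homeomorphism onto a closed subset. This completes the proof.
\end{proof}

\begin{remark}
One cannot replace $\Sg^\circ$ by $\Sg$, except when $(g,n)=(0,1)$ and the two sets coincide. Indeed, as $t\to0$ the period operators of the riggings $z\mapsto f(tz)$ converge in norm to $(\tau_R,0,0)$. In all other cases this point lies in $\Sg\setminus\Sg^\circ$.
\end{remark}

\begin{remark}
For $g=0$ the theorem shows that the Grunsky operator alone determines the rigging, including the punctures $f(0_i)$, up to a M\"obius transformation, and that the inverse map is holomorphic. The finite-dimensional factor in \cite{RSS} therefore serves only to record a mapping class of the punctured sphere.
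\end{remark}

\subsection{The image of the period map}
Throughout this subsection $\T=(\tau,v,G)\in\Sg^\circ$ and $B=B_0+G$. Theorem \ref{th:criterion} reduces the description of the image to a problem with no boundary conditions.

\begin{lemma}\label{le:reduce}
Suppose that $R$ is marked of genus $g$, that $f:\Delta\to R$ is holomorphic and nonconstant on each disk, and that $\tau=\tau_R$, $v=f^*\omega_R$ and $B=f^*B_R$. Then $\T$ is in the image of $\Pi$.
\end{lemma}
\begin{proof}
Suppose that $f(z)=f(w)$ with $z\neq w$. Since $f$ is open, we can move $z$ and $w$ slightly so that also $f'(z)f'(w)\neq0$. Then $B$ has a pole off the diagonal, which is false. So $f$ is injective and $\T=\Per(R,f)$. Now apply Theorem \ref{th:criterion} and Lemma \ref{le:moduli}.
\end{proof}

In genus zero this leads to explicit equations. For a single disk, Grunsky kernels were characterized by a nonlinear wave equation by H.~Hedenmalm and S.~Shimorin \cite{HS}; see also \cite{DH}.

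\begin{theorem}\label{th:image0}
Let $g=0$ and $\ell=\partial_wB/B$. Then $\T\in\Sg^\circ$ is in the image of $\Pi$ if and only if
\[ \partial_z\ell(z,w)=-2B(z,w),\qquad B(x,y)\big(\ell(x,w)-\ell(y,w)\big)^2=4B(x,w)B(y,w) \]
as meromorphic functions on $\Delta^2$ and $\Delta^3$ respectively.
\end{theorem}
\begin{proof}
For a rigging $f$ we have $\ell(z,w)=f''(w)/f'(w)+2f'(w)/(f(z)-f(w))$, and both equations follow. Conversely, choose $w_0$ so that $B(\cdot,w_0)$ does not vanish identically on any disk, and put $f=\ell(\cdot,w_0)$. The first equation gives $f'=-2B(\cdot,w_0)$. The second then gives $B(x,y)=f'(x)f'(y)/(f(x)-f(y))^2$, and Lemma \ref{le:reduce} applies.
\end{proof}

For general $g$, let $\Delta^*$ be $\Delta$ with its centres removed, and let $\Res$ denote the sum of the residues at the centres. Write $h\in\mathcal O(\Delta^*)$ as $h_-+h_+$, where $h_-$ is the principal part, possibly infinite. Let $\mathcal W(\T)$ be the space of triples $(c,b,dh)$, with $c,b\in\C^g$ and $h\in\mathcal O(\Delta^*)$, such that
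\begin{equation}\label{eq:W}
dh_+=c\cdot v-\Res_w h_-(w)G(\cdot,w),\qquad b=\tau c-2\pi i\Res h_-v.
\end{equation}
This is a version of the graph of $\T$. The data $c$ and $h_-$ are arbitrary, and they determine the triple. We have $\Res h\,d\tilde h=\Res(h_-d\tilde h_+-\tilde h_-dh_+)$. Since $\tau$ and $G$ are symmetric, any two solutions of \eqref{eq:W} therefore satisfy
\begin{equation}\label{eq:reciprocity}
c\cdot\tilde b-b\cdot\tilde c=2\pi i\Res h\,d\tilde h.
\end{equation}

Suppose that $R$ is marked, and that $f$ is holomorphic and injective near the centres. Put $R^*=R\setminus\{f(0_1),\ldots,f(0_n)\}$. If $\alpha$ is holomorphic on $R^*$ and $f^*\alpha=dh$ near the centres, then
\begin{equation}\label{eq:secondkind}
\alpha=a(\alpha)\cdot\omega_R-\Res_w h_-(w)B_R(\cdot,f(w)),
\end{equation}
because both sides have the same principal parts and $a$-periods. Hence $(a(\alpha),b(\alpha),f^*\alpha)$ solves \eqref{eq:W} near the centres for the data $(\tau_R,f^*\omega_R,f^*B_R-B_0)$. Every solution for these data arises in this way.

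\begin{theorem}\label{th:image}
An operator $\T\in\Sg^\circ$ is in the image of $\Pi$ if and only if there is a subalgebra $\mathcal A\subset\mathcal O(\Delta^*)$, containing $1$ and without zero divisors, such that
\begin{enumerate}
\item $(0,0,dh)\in\mathcal W(\T)$ if and only if $dh=du$ for some $u\in\mathcal A$;
\item if $(c,b,dh)\in\mathcal W(\T)$ and $c,b\in\Z^g$, then $2\pi i\,dh=du/u$ for some unit $u$ of $\mathcal A$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\T=\Per(R,f)$, take $\mathcal A=f^*\mathcal O(R^*)$. Conversely, let $\mathcal A$ be given, and let $\mathcal A_0$ be the subalgebra of elements with finite principal parts.

\emph{Construction of $R$ and $f$.} Since $\mathcal A$ has no zero divisors, its locally constant elements are constant. So by (1), the map $u\mapsto u_-$ identifies $\mathcal A_0/\C$ with the space of finite principal parts satisfying $\Res u_-v=0$. These are $g$ linear conditions, and they are independent even on principal parts at a single centre. Thus for each $i$ and all large $m$, some element of $\mathcal A_0$ has a pole of order exactly $m$ at $0_i$ and no other pole.

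Let $x\in\mathcal A_0$ have a pole at every centre, of total order $d$. Suppose that $y_1,\ldots,y_r\in\mathcal A_0$ are linearly independent over $\C(x)$. Then the products $x^jy_l$ with $0\leq j\leq m$ are independent over $\C$. Counting principal parts gives $r(m+1)\leq md+O(1)$, so $r\leq d$. Hence the fraction field of $\mathcal A_0$ equals $\C(x)\mathcal A_0$ and has degree at most $d$ over $\C(x)$. It is the function field of a compact Riemann surface $R$.

Since $x$ is nonconstant on each disk, restriction embeds this field in the field of meromorphic functions on each $\disk_i$. These embeddings are the pull-backs by a holomorphic map $f:\Delta\to R$ which is nonconstant on each disk. The elements with a single pole, of orders $m$ and $m+1$, show that the points $f(0_i)$ are distinct and that $f$ is unramified at the centres.

As a function on $R$, $x$ has degree at most $d$, so its only poles are the points $f(0_i)$. The same argument applies to $y+x^m$ for $y\in\mathcal A_0$ and large $m$. So all elements of $\mathcal A_0$ are holomorphic on $R^*$. If $g_R$ is the genus of $R$, the residue theorem imposes $g_R$ independent conditions on their principal parts. Therefore $g_R\leq g$.

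\emph{Extension of the elements of $\mathcal A$.} Let $u\in\mathcal A$ be nonconstant. Truncate $u_-$, and make small corrections to restore the conditions $\Res u_-v=0$. This gives elements $u_k\in\mathcal A_0$ whose principal parts converge to $u_-$ locally uniformly on $\Delta^*$. By \eqref{eq:W}, $du_k\to du$. By \eqref{eq:secondkind}, for any marking, the forms $du_k$ also converge locally uniformly on $R^*$. So $du=f^*dH$ near the centres, for some $H\in\mathcal O(R^*)$. Likewise $d(u^2)=f^*d\tilde H$. The meromorphic function $U=d\tilde H/(2\,dH)$ on $R^*$ satisfies $U\circ f=u$ near the centres. Hence $dU=dH$, and $U$ is holomorphic. If $u$ is a unit, then $U$ has no zeros.

\emph{Construction of the marking.} Since the $v_j$ are independent, there are $2g$ triples in $\mathcal W(\T)$ whose vectors $(c,b)$ form the standard basis of $\Z^{2g}$. By (2), their third components are pull-backs of forms $dU/(2\pi iU)$ on $R^*$. These forms have integral periods and zero residues, so they define $2g$ classes in $H^1(R,\Z)$. Apply \eqref{eq:reciprocity} both for $\T$ and for $R$ with any marking. This shows that the intersection matrix of these classes is the standard symplectic matrix. It is unimodular and $g_R\leq g$, so $g_R=g$ and the classes form a symplectic basis. Give $R$ the dual marking.

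Every element of $\mathcal W(\T)$ is a linear combination of these $2g$ triples and a triple $(0,0,du)$ with $u\in\mathcal A$. Near the centres it therefore has the form $(a(\alpha),b(\alpha),f^*\alpha)$. So it solves \eqref{eq:W} both for $(\tau,v,G)$ and for $(\tau_R,f^*\omega_R,f^*B_R-B_0)$. Since $c$ and $h_-$ are arbitrary, these data agree near the centres, and hence everywhere by analytic continuation. Lemma \ref{le:reduce} completes the proof.
\end{proof}

\end{document}
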